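\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cov}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Which finite powers of a space have thin dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_X(n)$ be the largest $k$ such that $X^n$ has a dense subset in which any two points differ in at least $k$ coordinates. For spaces without isolated points we obtain the following.

I. If $X$ is countable and Hausdorff, then $t_X(n+1)\le t_X(n)+1$, $t_X(m)\ge t_X(n)-1$ for $m\ge n$, and $t_X(m)\ge t_X(n)$ for $m\ge n+t_X(n)$.

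II. If $\cov=\cont$, then there are no other restrictions, even for countable regular spaces. In particular, for every $n\ge2$ a thin dense set may exist in $X^n$ and not in $X^{n+1}$.

III. In ZFC, for every $n\ge2$ there is a zero-dimensional space $X$ of cardinality $\omega_1$ with $t_X(n)=n>t_X(n+1)$.
\end{abstract}

\section{Introduction}

Let $k$ and $n$ be positive integers and let $X$ be a topological space.
A set $D\subseteq X^n$ is called $k${\it -thin} iff any two distinct points of $D$ differ in at least $k$ coordinates.
A $2$-thin set is called {\it thin}.
A space is {\it crowded} iff it is nonempty and has no isolated points.
For a crowded Hausdorff space $X$ we denote by $t_X(n)$ the largest $k\le n$ such that $X^n$ has a $k$-thin dense subset.

Thin dense sets were introduced by Z.~Piotrowski \cite{Piotrowski} and studied in \cite{GNP,HG,Bartos}.
Under CH, G.~Gruenhage, T.~Natkaniec and Z.~Piotrowski \cite{GNP} constructed a countable regular crowded space whose square has a thin dense subset and whose cube has none.
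A.~Barto\v{s} \cite{Bartos}, again under CH, obtained for every $n\ge2$ such a space with $t_X(n)=n>t_X(n+1)$, and carried out a part of the construction under MA.
As far as we know, two problems have remained open.
Can a thin dense set exist in $X^n$ and not in $X^{n+1}$ when $n\ge3$, and, more generally, which powers of a space can have $k$-thin dense sets?
Can the function $t_X$ decrease in ZFC?

We find three inequalities which hold in ZFC for the function $t_X$ of every countable crowded Hausdorff space (Theorem \ref{TNec}).
Under $\cov=\cont$, a consequence of both CH and MA, they characterize these functions (Theorem \ref{TSuf}).
It turns out that thin dense sets can disappear after any prescribed exponent, but only once and only for one step (Corollary \ref{CSpec}).
The second problem has a positive answer: the examples of \cite{GNP,Bartos} have ZFC counterparts of cardinality $\omega_1$ (Theorem \ref{TZFC}).
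We do not know whether countable examples exist in ZFC.

\section{Preliminaries}

We write $\mathbb{N}=\{1,2,\dots\}$ and identify $n$ with $\{0,\dots,n-1\}$.
The notion of a $k$-thin set is also used for subsets of $X^T$, where $T$ is any finite set.
The concatenation of sequences $u$ and $v$ is denoted by $u^\frown v$.

The proofs rely on four known facts.

\begin{theorem}[A.~Lipin, \cite{Lipin1}; see also \cite{Lipin2}]\label{TLipin}
If $X$ and $Y$ are countable crowded Hausdorff spaces, then $X\times Y$ contains infinitely many pairwise disjoint dense sets.
\end{theorem}

\begin{theorem}[product Ramsey theorem, see \cite{GRS}]\label{TRamsey}
For all $l,r\in\mathbb{N}$ there is $R$ such that, whenever a product of $l$ sets of size $R$ is split into two parts, one part contains a product of $l$ sets of size $r$.
\end{theorem}

\begin{theorem}[see \cite{Blass}]\label{TCohen}
Given a countable partial order, an element $p$ of it and fewer than $\cov$ dense subsets, there is a filter which contains $p$ and meets all these subsets.
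\end{theorem}

\begin{proposition}\label{PInd}
There is a family of $2^{\omega_1}$ subsets of $\omega_1$ such that the intersection of finitely many of its members with the complements of finitely many other members is always stationary.
\end{proposition}
\begin{proof}
Take an independent family of $2^{\omega_1}$ subsets of $\omega_1$ and a map $h:\omega_1\to\omega_1$ all of whose fibers are stationary (see \cite{Jech} for both). The $h$-preimages of the members of the family are as required.
\end{proof}

The following class of functions appears in both of the next two sections.

\begin{definition}
We call a function $t:\mathbb{N}\to\mathbb{N}$ {\it admissible} iff
\begin{enumerate}
\item[(T1)] $t(1)=1$ and $t(n+1)\le t(n)+1$ for all $n$;
\item[(T2)] $t(m)\ge t(n)-1$ whenever $m\ge n$;
\item[(T3)] $t(m)\ge t(n)$ whenever $m\ge n+t(n)$.
\end{enumerate}
\end{definition}

Note that (T1) implies $t(n)\le n$.

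\section{Thin dense sets in powers of countable Hausdorff spaces}

In the next lemma a binary word is read from the oscillation of three sets of integers.
This way of coding is due to B.~Veli\v{c}kovi\'c and W.H.~Woodin \cite{VW}; oscillation arguments for countable spaces go back to J.~Baumgartner \cite{Baumgartner}.

\begin{lemma}\label{LOsc}
For every countable crowded Hausdorff space $X$ there are open sets $O_s\subseteq X^3$, $s\in2^{<\omega}$, such that:
\begin{enumerate}
\item $O_s\cap O_{s'}=\emptyset$ whenever $s$ and $s'$ are incomparable;
\item for every nonempty open $U\subseteq X^3$ there is $s$ such that $U\cap O_{s'}\ne\emptyset$ for all $s'\supseteq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the Boolean algebra of regular open subsets of $X$.
For every $x\in X$ choose an ultrafilter which contains all regular open neighborhoods of $x$.
Every nonempty regular open set contains infinitely many pairwise disjoint nonempty regular open sets, so it belongs to infinitely many of the chosen ultrafilters.
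List these ultrafilters without repetitions as $p_0,p_1,\dots$

By recursion choose $C_n\in p_n$ so small that for all $j<n$ we have $C_n\notin p_j$ and
$$C_n\subseteq C_j\ \text{ if } C_j\in p_n,\qquad C_n\cap C_j=\emptyset\ \text{ if } C_j\notin p_n.$$
Put $b(n)=\{j:C_j\in p_n\}$. Then $\max b(n)=n$, and:
\begin{itemize}
\item[(a)] if $n\in b(n')$, then $b(n')\cap[0,n]=b(n)$;
\item[(b)] if $n\le n'$ and $C_n\cap C_{n'}\ne\emptyset$, then $n\in b(n')$.
\end{itemize}

Let $\bar n=(n_0,n_1,n_2)\in\omega^3$.
Go through the numbers $j<\omega$ in increasing order and write down the letter $i\in\{0,1,2\}$ each time $j$ belongs to $b(n_i)$ and to neither of the other two sets.
We call the result the {\it full word} of $\bar n$.
Its initial segment produced by the numbers $j\le\min\bar n$ is the {\it short word} of $\bar n$.
The {\it code} of a word is the binary sequence with one digit for each occurrence of two adjacent distinct letters $i,i'$: the digit is $0$ if $i'\equiv i+1\pmod 3$, and $1$ otherwise.
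Let $s(\bar n)$ be the code of the short word of $\bar n$, and define
$$O_s=\bigcup\{C_{n_0}\times C_{n_1}\times C_{n_2}: s\subseteq s(\bar n)\}.$$

If the products corresponding to $\bar n$ and $\bar n'$ intersect, then by (a) and (b) the short word of the coordinatewise maximum of $\bar n$ and $\bar n'$ extends the short words of both triples.
This gives (1).

Since the sets $O_s$ are open, in (2) we may assume that $U=U_0\times U_1\times U_2$ with all $U_i$ regular open.
Consider the triples $\bar n$ such that $U_i\in p_{n_i}$ for all $i<3$.
For each of them the product $C_{n_0}\times C_{n_1}\times C_{n_2}$ meets $U$.

Given such a triple and $i<3$, define a {\it move at $i$} as follows.
Let $N=\max\bar n$.
The meet of $U_i$, $C_{n_i}$ and the Boolean complements of the sets $C_j$, $n_i<j\le N$, belongs to $p_{n_i}$.
Hence it belongs to $p_{n'}$ for some $n'>N$, and we replace $n_i$ with $n'$.
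The set $b(n')$ is the union of $b(n_i)$ and a nonempty set of numbers greater than $N$.
Thus the move appends a nonempty block of letters $i$ to the full word.

Start with any triple as above, make a move at $0$, and let $s$ be the code of the resulting full word.
Given $s'\supseteq s$, we can make further moves so that the code of the full word becomes $s'$.
After three more moves, at $0$, $1$ and $2$, this word is an initial segment of the short word of the current triple.
So $U$ meets $O_{s'}$.
\end{proof}

\begin{theorem}\label{TNec}
The function $t_X$ is admissible for every countable crowded Hausdorff space $X$.
\end{theorem}
\begin{proof}
If $k\ge2$, then the projection to $X^n$ of a $k$-thin dense subset of $X^{n+1}$ is $(k-1)$-thin and dense. This gives (T1).

For the other two conditions we may assume that $k=t_X(n)\ge2$.
Fix a $k$-thin dense set $D\subseteq X^n$.

To prove (T2), let $m\ge n$ and take pairwise disjoint nonempty open sets $V_w\subseteq X$ for $w\in X^{m-n+1}$.
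The set
$$\{(d|_{n-1})^\frown w: d\in D,\ d(n-1)\in V_w\}$$
is dense in $X^m$.
Its distinct points come from distinct points of $D$, so it is $(k-1)$-thin.

To prove (T3), let $m\ge n+k$. There are two cases.

I. $n=2$. Then $k=2$ and $m\ge4$.
The space $D$ is countable, crowded and Hausdorff.
By Theorem \ref{TLipin} there are pairwise disjoint dense sets $P_w\subseteq D\times D$ for $w\in X^{m-4}$.
Since $D\times D$ is thin and dense in $X^4$, the set $\{u^\frown w: w\in X^{m-4},\ u\in P_w\}$ is thin and dense in $X^m$.

II. $n\ge3$. Put $l=m-n$ and list $X^l$ as $\{w_q:q<\omega\}$ so that every point occurs infinitely often.
Define finite $l$-thin sets $M_s\subseteq X^l$ for $s\in2^{<\omega}$ as follows.
Let $M_\emptyset=\emptyset$ and $M_{s^\frown0}=M_s$.
Let $M_{s^\frown1}$ be $M_s\cup\{w_{|s|}\}$ if this set is $l$-thin, and $M_s$ otherwise.
Take the sets $O_s$ from Lemma \ref{LOsc} and put
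$$D'=\{d^\frown w: d\in D \text{ and there is } s \text{ such that } d|_3\in O_s,\ w\in M_s\}.$$
For a fixed $d$ the sequences $s$ with $d|_3\in O_s$ form a chain, so the union of the corresponding sets $M_s$ is $l$-thin.
As $l\ge k$, the set $D'$ is $k$-thin.

Let $U_0,\dots,U_{m-1}\subseteq X$ be nonempty and open.
Take $s$ given by Lemma \ref{LOsc}(2) for $U_0\times U_1\times U_2$.
The sets $U_j$ are infinite, so some $w\in U_n\times\dots\times U_{m-1}$ differs from every point of $M_s$ in every coordinate.
Then $w\in M_{s'}$ for some $s'$ of the form $s^\frown0\dots01$.
The open set $(U_0\times\dots\times U_{n-1})\cap(O_{s'}\times X^{n-3})$ is nonempty, so it contains some $d\in D$.
Now $d^\frown w\in D'\cap\prod_{j<m}U_j$, and therefore $D'$ is dense.
\end{proof}

\section{Countable regular spaces with prescribed thin dense sets}

In this section $t$ is a fixed admissible function.
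We first define the underlying set and the thin sets which are to be dense. The topology is built afterwards.

\begin{definition}
For $n\in\mathbb{N}$ let $I_n$ be the family of all $t(n)$-element subsets of $n$, and let $A_n=\omega^{I_n}$.
For $a\in A_n$ and $i<n$ put
$$c_i(a)=\bigl(n,\ i,\ a|_{\{J\in I_n\,:\,i\in J\}}\bigr).$$
Let $X$ be the countable set of all these triples, and let
$$E_n=\{(c_0(a),\dots,c_{n-1}(a)):a\in A_n\}\subseteq X^n.$$
\end{definition}

If $a(J)\ne a'(J)$, then $c_i(a)\ne c_i(a')$ for all $i\in J$. Hence $E_n$ is $t(n)$-thin.

\begin{definition}
An $r${\it -grid} in $A_n$ is a set $\prod_{J\in I_n}S_J$, where $S_J\subseteq\omega$ and $|S_J|=r$.
A subset of $A_n$ is {\it rich} iff it contains an $r$-grid for every $r\in\mathbb{N}$.

Let $\emptyset\ne T\subseteq n$ and $z=(c_i(a_i))_{i\in T}$, where $a_i\in A_n$. We say that:
\begin{itemize}
\item $z$ {\it lies over} a grid $Q$ iff all $a_i$ can be chosen in $Q$;
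\item $z$ is $K${\it -balanced} iff for all $J\in I_n$ and $i\in J\cap T$ there are at least $K$ indices $i'\in J\cap T$ with $a_{i'}(J)=a_i(J)$.
\end{itemize}
\end{definition}

The point $z$ determines the numbers $a_i(J)$ for $i\in J\cap T$ and is determined by them.
By Theorem \ref{TRamsey} the non-rich subsets of $A_n$ form an ideal.
For $x\in X$ and $i<n$ the set $\{a\in A_n:c_i(a)=x\}$ is not rich, because at least one coordinate is constant on it.

\begin{lemma}\label{LGrid}
Let $A\subseteq A_n$ be rich and $r,K\in\mathbb{N}$.
Suppose we are given finitely many $K$-thin sets $D_l\subseteq X^{T_l}$, where $\emptyset\ne T_l\subseteq n$.
Then there is an $r$-grid $Q\subseteq A$ such that every point of every $D_l$ which lies over $Q$ is $K$-balanced.
\end{lemma}
\begin{proof}
Take an $R$-grid $Q^*=\prod_J S_J\subseteq A$, where $R$ is large.
For a point $z=(c_i(a_i))_{i\in T_l}$ over $Q^*$, split every set $J\cap T_l$ into classes according to the value $a_i(J)$.
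Call this system of partitions the {\it pattern} of $z$.
The point is not $K$-balanced exactly when some class has fewer than $K$ elements.

Fix $l$ and a pattern with such a class, and let $v$ be its total number of classes.
Two points of $D_l$ which have this pattern and the same values on the other $v-1$ classes differ in fewer than $K$ coordinates, so they coincide.
Thus at most $R^{v-1}$ points of $D_l$ over $Q^*$ have this pattern.

Choose $r$-element subsets of the sets $S_J$ uniformly and independently, and let $Q$ be their product.
Each of the points just counted lies over $Q$ with probability at most $(r/R)^v$, so the expected number of those which do is at most $r^v/R$.
The number of patterns and the numbers $v$ are bounded independently of $R$.
So for large $R$ the sum of these expectations is less than $1$.
\end{proof}

\begin{definition}
Let $\xi$ be an ordinal. A $\xi${\it -system} consists of functions $f_\eta:X\to\omega$ for $\eta<\xi$ and filters $\mathcal{F}_n$ on $A_n$ for $n\in\mathbb{N}$, each with a base of cardinality at most $|\xi|+\omega$.
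For a finite partial function $\sigma$ from $\xi$ to $\omega$ put
$$[\sigma]=\{x\in X:f_\eta(x)=\sigma(\eta)\text{ for all }\eta\in\dom\sigma\}.$$
A {\it box} in $A_n$ is a set of the form $\{a\in A_n:c_i(a)\in[\sigma_i]\text{ for all }i<n\}$. We say that:
\begin{itemize}
\item the system is {\it good} iff $W\cap B$ is rich for every $n$, every box $W\subseteq A_n$ and every $B\in\mathcal{F}_n$;
\item a set $N\subseteq A_n$ is {\it negligible} iff every box contains a box $W$ such that $N\cap W\cap B$ is not rich for some $B\in\mathcal{F}_n$.
\end{itemize}
\end{definition}

If two boxes meet, then their intersection is a box.
Negligible sets form an ideal which contains all non-rich sets, and they stay negligible when the filters are enlarged.
In a good system the set $(W\cap B)\setminus N$ is rich whenever $W$ is a box, $B\in\mathcal{F}_n$ and $N$ is negligible.

\begin{lemma}\label{LStep}
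Let $\xi<\cov$, let $x,y\in X$ be distinct, and let $D\subseteq X^m$ be $(t(m)+1)$-thin. Assume that $\xi\ge\omega$ or $D=\emptyset$.
Then every good $\xi$-system can be extended, by enlarging the filters and adding a function $f_\xi$, to a good $(\xi+1)$-system in which $f_\xi(x)\ne f_\xi(y)$ and $D$ is disjoint from some set of the form $\prod_{j<m}[\tau_j]$.
\end{lemma}
\begin{proof}
Put $K=t(m)+1$. Call an injection $\pi:n\to m$ {\it critical} iff $n<m$ and $t(n)=K$.
For a critical $\pi$ and $w\in X^{m\setminus\ran\pi}$ define
$$N_{\pi,w}=\{a\in A_n:\text{there is }d\in D\text{ with }d\supseteq w\text{ and }d(\pi(i))=c_i(a)\text{ for all }i<n\}.$$
Since $t(m)<t(n)$, condition (T3) gives $m-n<K$.
The set $D$ is $K$-thin, so for a fixed $\pi$ the sets $N_{\pi,w}$ are pairwise disjoint.

\medskip
{\it Step 1.} We enlarge the filters, keeping the system good, and find finite partial functions $\sigma_0,\dots,\sigma_{m-1}$ from $\xi$ to $\omega$ such that for every critical $\pi:n\to m$:
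\begin{itemize}
\item[(N)] $N_{\pi,w}\cap W_\pi$ is negligible for all $w\in\prod_{j\notin\ran\pi}[\sigma_j]$,
\end{itemize}
where $W_\pi=\{a\in A_n:c_i(a)\in[\sigma_{\pi(i)}]\text{ for all }i<n\}$.

Start with empty functions $\sigma_j$.
Extending them and enlarging the filters does not destroy (N), so we may treat the finitely many critical injections one at a time.

Suppose (N) fails for $\pi$ and $w$. Then $D\ne\emptyset$, so $\xi\ge\omega$.
There is a box $W$ such that $N_{\pi,w}\cap W_\pi\cap W'\cap B$ is rich for all boxes $W'\subseteq W$ and all $B\in\mathcal{F}_n$.
In particular, $W$ meets $W_\pi$.
Extend the functions $\sigma_{\pi(i)}$ so that the new box $W_\pi$ is the intersection of $W$ with the old one.
Add to $\mathcal{F}_n$ the set
$$B^*=N_{\pi,w}\cup(A_n\setminus W_\pi).$$
The system stays good.
Indeed, let $W'$ be a box and let $B$ belong to the old filter.
If $W'$ is disjoint from $W_\pi$, then $W'\cap B\cap B^*=W'\cap B$.
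Otherwise $W'\cap B\cap B^*$ contains the rich set $N_{\pi,w}\cap(W'\cap W_\pi)\cap B$.

For every $w'\ne w$ the set $N_{\pi,w'}\cap W_\pi$ is disjoint from $B^*$, so it is now negligible.
It remains to take any $j\notin\ran\pi$ and, using that $\xi$ is infinite, to extend $\sigma_j$ so that $w(j)\notin[\sigma_j]$.

\medskip
{\it Step 2.} Let $\mathbb{P}$ be the set of all finite partial functions $p$ from $X$ to $\omega$ for which there is no $d\in D\cap\prod_{j<m}[\sigma_j]$ with $p(d(j))=j$ for all $j<m$.
Order $\mathbb{P}$ by extension.
Fix $n,r\in\mathbb{N}$, a box $W\subseteq A_n$, a set $B\in\mathcal{F}_n$ and a function $\chi:n\to\omega$.
We claim that the conditions $p$ with the following property are dense in $\mathbb{P}$:
\begin{itemize}
\item[(G)] there is an $r$-grid $Q\subseteq W\cap B$ such that $p(c_i(a))=\chi(i)$ for all $a\in Q$ and $i<n$.
\end{itemize}

Take any $p\in\mathbb{P}$ and put $Z=\dom p$.
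Remove from $W\cap B$ all $a$ such that $c_i(a)\in Z$ for some $i$.
If $\chi$ is a critical injection, remove also the sets $N_{\chi,w}\cap W_\chi$ for all $w\in\prod_{j\notin\ran\chi}(Z\cap[\sigma_j])$.
We have removed finitely many negligible sets, so the remaining set $A$ is rich.

For every nonempty $T\subseteq n$ which $\chi$ maps injectively into $m$, and every $w\in Z^{m\setminus\chi[T]}$, the set
$$D_{T,w}=\{(d(\chi(i)))_{i\in T}: d\in D,\ d\supseteq w\}$$
is $K$-thin.
Apply Lemma \ref{LGrid} to $A$ and these finitely many sets to get an $r$-grid $Q\subseteq A$.
Extend $p$ to a function $p'$ by putting $p'(c_i(a))=\chi(i)$ for all $a\in Q$ and $i<n$.
We have to check that $p'\in\mathbb{P}$.

Suppose that $d\in D\cap\prod_{j<m}[\sigma_j]$ and $p'(d(j))=j$ for all $j<m$.
Each coordinate of $d$ which is not in $Z$ has the form $d(\chi(i))=c_i(a_i)$ with $a_i\in Q$.
Let $T$ be the set of these indices $i$.
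It is nonempty because $p\in\mathbb{P}$, and $\chi$ maps it injectively into $m$.
Let $w$ consist of the other coordinates of $d$.
The point $z=(c_i(a_i))_{i\in T}$ belongs to $D_{T,w}$ and lies over $Q$, so it is $K$-balanced.

In particular, every $J\in I_n$ which meets $T$ has at least $K$ elements in $T$.
Put $l=|T|\le m$.
Some $J\in I_n$ has exactly $\max\{1,\,t(n)-(n-l)\}$ elements in $T$. Since $K\ge2$, we get
$$t(n)-(n-l)\ge K.$$

Assume that $l<n$. Then (T1) gives $t(l+1)\ge K+1$.
Hence $t(m)\ge K$, by (T1) if $m=l$ and by (T2) if $m>l$.
This contradicts the definition of $K$.

So $T=n$, $n\le m$ and $t(n)\ge K$.
It follows that $n<m$, and $t(n)=K$ by (T2). Thus $\chi$ is a critical injection.
Every $J\in I_n$ has exactly $K$ elements and $z$ is $K$-balanced, so the numbers $a_i(J)$, $i\in J$, have a common value $a(J)$.
This defines a point $a\in Q$ with $c_i(a)=c_i(a_i)=d(\chi(i))$ for all $i<n$.
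Therefore $a\in N_{\chi,w}\cap W_\chi$, which is one of the removed sets.
This contradiction proves the claim.

\medskip
{\it Step 3.} The order $\mathbb{P}$ is countable and contains the condition $\{(x,m),(y,m+1)\}$.
Any point of $X$ can be added to the domain of a condition, with the value $m$.
If in Step 2 the set $B$ ranges over bases of the filters, we get at most $|\xi|+\omega$ dense sets.
By Theorem \ref{TCohen} there is a function $f_\xi:X\to\omega$ with $f_\xi(x)\ne f_\xi(y)$ whose finite restrictions belong to $\mathbb{P}$ and include a witness for every instance of (G).
By (G) the new system is good.
By the definition of $\mathbb{P}$ the set $D$ is disjoint from $\prod_{j<m}[\sigma_j\cup\{(\xi,j)\}]$.
\end{proof}

\begin{theorem}\label{TSuf}
Assume $\cov=\cont$. Then every admissible function is equal to $t_X$ for some countable crowded zero-dimensional Hausdorff space $X$.
\end{theorem}
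\begin{proof}
Choose a sequence $(m_\xi,D_\xi,x_\xi,y_\xi)$, $\xi<\cont$, where $D_\xi$ is a $(t(m_\xi)+1)$-thin subset of $X^{m_\xi}$ and $x_\xi\ne y_\xi$.
We require that all such sets and all such pairs of points occur, and that $D_\xi=\emptyset$ for $\xi<\omega$.

The $0$-system with $\mathcal{F}_n=\{A_n\}$ is good.
Apply Lemma \ref{LStep} to $(m_\xi,D_\xi,x_\xi,y_\xi)$ at step $\xi$, and take unions at limit steps.
Since a box depends on finitely many functions, these unions are good.
We obtain a good $\cont$-system. Give $X$ the topology with the base consisting of all sets $[\sigma]$.

These sets are clopen and separate points.
All boxes are nonempty, which means that $E_n$ meets every product $\prod_{i<n}[\sigma_i]$.
Hence all sets $[\sigma]$ are nonempty, and $X$ is crowded, because every $\sigma$ has two incompatible extensions.
Moreover, $E_n$ is dense in $X^n$, so $t_X(n)\ge t(n)$.
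On the other hand, every $(t(m)+1)$-thin subset of $X^m$ misses a nonempty open set, so $t_X(m)\le t(m)$.
\end{proof}

\begin{corollary}\label{CSpec}
For a countable crowded Hausdorff space $X$, the set of all $m$ such that $X^m$ has a thin dense subset is empty or has one of the forms
$$\{m:m\ge n\},\qquad \{n\}\cup\{m:m\ge n+2\},$$
where $n\ge2$. If $\cov=\cont$, then each of these sets occurs for a countable regular crowded space.
\end{corollary}
\begin{proof}
If $n$ is the least number with $t_X(n)\ge2$, then $n\ge2$ and $t_X(n)=2$ by (T1), so $t_X(m)\ge2$ for all $m\ge n+2$ by (T3).
Conversely, the function which equals $2$ on one of the listed sets and $1$ elsewhere is admissible.
\end{proof}

Theorem \ref{TSuf} also contains the examples of \cite{GNP,Bartos}: take $t(m)=m$ for $m\le n$, $t(m)=n-1$ for $n<m<2n$, and $t(m)=n$ for $m\ge2n$.

\begin{question}
Can the assumption $\cov=\cont$ be removed from Theorem \ref{TSuf}?
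\end{question}

\section{ZFC examples of cardinality $\omega_1$}

Fix $n\ge2$ and index the family from Proposition \ref{PInd} as $\{S_{\xi,i}:\xi<2^{\omega_1},\ i<n\}$.
In this section the letters $\sigma,\tau$ denote finite partial functions from $2^{\omega_1}$ to $2$.
For $\bar\sigma=(\sigma_i)_{i<n}$ put
$$S(\bar\sigma)=\{\alpha<\omega_1:\ (\alpha\in S_{\xi,i}\Leftrightarrow\sigma_i(\xi)=1)\text{ for all }i<n\text{ and }\xi\in\dom\sigma_i\}.$$
All these sets are stationary.

The next lemma is a standard device from constructions of irresolvable spaces by independent families (compare \cite{JSS}).

\begin{lemma}\label{LFilter}
There is a filter $\mathcal{F}$ on $\omega_1$ which contains all clubs and has the following properties:
\begin{enumerate}
\item every set $S(\bar\sigma)$ meets every member of $\mathcal{F}$;
\item for all $A\subseteq\omega_1$ and $\bar\sigma$ there are $\tau_i\supseteq\sigma_i$ and $B\in\mathcal{F}$ such that $S(\bar\tau)\cap B$ is either contained in $A$ or disjoint from $A$.
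\end{enumerate}
\end{lemma}
\begin{proof}
Extend the club filter to a filter $\mathcal{F}$ which is maximal with property (1).
Given $A$ and $\bar\sigma$, put $B^*=A\cup(\omega_1\setminus S(\bar\sigma))$.
If $B^*\in\mathcal{F}$, take $\bar\tau=\bar\sigma$ and $B=B^*$.
Otherwise, by maximality, there are $\bar\sigma'$ and $B\in\mathcal{F}$ such that $S(\bar\sigma')\cap B\subseteq S(\bar\sigma)\setminus A$.
The left-hand side is nonempty, so each $\tau_i=\sigma_i\cup\sigma_i'$ is a function, and $S(\bar\tau)\cap B$ is disjoint from $A$.
\end{proof}

\begin{theorem}\label{TZFC}
For every $n\ge2$ there is a crowded zero-dimensional Hausdorff space $X$ of cardinality $\omega_1$ such that $X^n$ has an $n$-thin dense subset, whereas $X^m$ has no such subset for $n<m<2n$.
\end{theorem}
\begin{proof}
Let $X=\omega_1\times n$ and take $\mathcal{F}$ from Lemma \ref{LFilter}.
List $\mathcal{F}\times X$ as $\{(B_\xi,x_\xi):\xi<2^{\omega_1}\}$ so that every pair occurs infinitely often.
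Put
$$H_\xi=\{x_\xi\}\cup\{(\alpha,i):\alpha\in S_{\xi,i}\cap B_\xi\}.$$
Let $[\sigma]$ be the set of all $x\in X$ such that $x\in H_\xi\Leftrightarrow\sigma(\xi)=1$ for all $\xi\in\dom\sigma$.
Take these sets as a clopen base of $X$.
The space is Hausdorff: if $x\ne(\alpha,i)$, then any $H_\xi$ with $x_\xi=x$ and $\alpha\notin B_\xi$ separates these two points.

The set
$$W(\bar\sigma)=\{\alpha<\omega_1:(\alpha,i)\in[\sigma_i]\text{ for all }i<n\}$$
coincides with $S(\bar\sigma)$ on a member of $\mathcal{F}$.
So both parts of Lemma \ref{LFilter} hold with $W$ in place of $S$.
By part (1) all sets $[\sigma]$ are nonempty, hence $X$ is crowded, and the $n$-thin set
$$\{((\alpha,0),\dots,(\alpha,n-1)):\alpha<\omega_1\}$$
is dense in $X^n$.

Now let $n<m<2n$ and let $D\subseteq X^m$ be $n$-thin.
A point of $D$ is determined by any $m-n+1$ of its coordinates.
Hence there is a club $C\subseteq\omega_1$ such that, for $\alpha\in C$, every point of $D$ with at least $m-n+1$ coordinates in $\alpha\times n$ has all its coordinates in $\alpha\times n$.
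Also, $n\ge m-n+1$, so for every injection $\pi:n\to m$ and every $\alpha<\omega_1$ at most one point $d\in D$ satisfies $d(\pi(i))=(\alpha,i)$ for all $i<n$.
Denote this point, when it exists, by $d_{\pi,\alpha}$.

Start with pairwise incompatible functions $\sigma_0,\dots,\sigma_{m-1}$ and treat the injections $\pi:n\to m$ one at a time.
Given $\pi$, choose $j\in m\setminus\ran\pi$ and $\xi\notin\dom\sigma_j$, and put
$$A=\{\alpha:d_{\pi,\alpha}\text{ exists and }d_{\pi,\alpha}(j)\in H_\xi\}.$$
By part (2) we can extend the functions $\sigma_{\pi(i)}$ and find $B_\pi\in\mathcal{F}$ so that $W((\sigma_{\pi(i)})_{i<n})\cap B_\pi$ is contained in $A$ or disjoint from $A$.
Extend $\sigma_j$ by putting $\sigma_j(\xi)=0$ in the first case and $\sigma_j(\xi)=1$ in the second.
From this moment on,
$$d_{\pi,\alpha}\notin[\sigma_0]\times\dots\times[\sigma_{m-1}]\quad\text{for all }\alpha\in B_\pi.\eqno(*)$$

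When all injections have been treated, put $B=C\cap\bigcap_\pi B_\pi$.
Choose $\eta$ outside the domains of all $\sigma_j$ such that $B_\eta=B$ and $x_\eta\in B\times n$, and extend every $\sigma_j$ by $\sigma_j(\eta)=1$.
Then the sets $[\sigma_j]$ are pairwise disjoint nonempty open subsets of $B\times n$.

Suppose that $d\in D\cap\prod_{j<m}[\sigma_j]$, and let $\alpha$ be the largest ordinal such that some coordinate of $d$ lies in $\{\alpha\}\times n$.
Since $\alpha\in C$, at most $m-n$ coordinates of $d$ lie in $\alpha\times n$.
So at least $n$ of them lie in $\{\alpha\}\times n$.
The coordinates are pairwise distinct, hence $d=d_{\pi,\alpha}$ for some injection $\pi$.
As $\alpha\in B_\pi$, this contradicts $(*)$. Thus $D$ is not dense.
\end{proof}

For $n=2$ we get in ZFC a Tychonoff space whose square has a thin dense subset and whose cube has none.

\begin{question}
Is there in ZFC a countable crowded Hausdorff space with this property?
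\end{question}

\begin{thebibliography}{99}

\bibitem{Bartos} A.~Barto\v{s}, On $n$-thin dense sets in powers of topological spaces, Comment. Math. Univ. Carolin. 57 (2016), 73--82.

\bibitem{Baumgartner} J.E.~Baumgartner, Partition relations for countable topological spaces, J. Combin. Theory Ser. A 43 (1986), 178--195.

\bibitem{Blass} A.~Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{GRS} R.L.~Graham, B.L.~Rothschild, J.H.~Spencer, Ramsey Theory, 2nd ed., Wiley, 1990.

\bibitem{GNP} G.~Gruenhage, T.~Natkaniec, Z.~Piotrowski, On thin, very thin, and slim dense sets, Topology Appl. 154 (2007), 817--833.

\bibitem{HG} J.~Hutchison, G.~Gruenhage, Thin-type dense sets and related properties, Topology Appl. 158 (2011), 2174--2183.

\bibitem{Jech} T.~Jech, Set Theory, 3rd millennium ed., Springer, 2003.

\bibitem{JSS} I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy, $\mathcal{D}$-forced spaces: a new approach to resolvability, Topology Appl. 153 (2006), 1800--1824.

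\bibitem{Lipin1} A.~Lipin, Resolvability in products and squares, arXiv preprint, 2025.

\bibitem{Lipin2} A.~Lipin, Resolvability in products of spaces of small cardinality, arXiv preprint, 2025.

\bibitem{Piotrowski} Z.~Piotrowski, Dense subsets of product spaces, Questions Answers Gen. Topology 11 (1993), 313--320.

\bibitem{VW} B.~Veli\v{c}kovi\'c, W.H.~Woodin, Complexity of reals in inner models of set theory, Ann. Pure Appl. Logic 92 (1998), 283--295.

\end{thebibliography}

\end{document}
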